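\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lm}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}

\numberwithin{equation}{section}

\title[A short proof of global Lipschitz continuity]{A short proof of global Lipschitz continuity\\ for degenerate variational problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bousquet and Brasco proved that the minimizers of $\int [F(\nabla u)+f\,u]$ on a bounded convex set are globally Lipschitz, when $f$ is bounded, the boundary values satisfy the bounded slope condition and the convex function $F$ is uniformly convex, in a weak sense, outside a ball. We give a short and elementary proof of their theorem. None of the data is regularized, and no elliptic regularity theory is used. The main step is an integration by parts with respect to the length of a translation. The Lipschitz constant we obtain is explicit and independent of the dimension.
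\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction}

\subsection{Aim of the paper}
The convex function
\[
F(z)=(|z|-1)_+^2+|z_1|+\exp(z_2),\qquad z\in\mathbb{R}^2,
\]
has several features that obstruct the usual regularity theory. It is not strictly convex in the unit disc, it is not differentiable along a line, and it has no polynomial upper bound. Nevertheless, a theorem of Bousquet and Brasco \cite{BB} shows that, for a large class of such integrands, the solutions of
\begin{equation}
\tag{$P$}\label{P}
\min\left\{\mathcal{F}(u):=\int_\Omega \Big[F(\nabla u)+f\,u\Big]\,dx\, :\, u\in\varphi+W^{1,1}_0(\Omega)\right\}
\end{equation}
are Lipschitz on $\overline\Omega$, under suitable conditions on $\Omega$, $\varphi$ and $f$. Their proof is long, mostly because the gradient estimate is carried out on smooth approximating problems. Our aim is to prove the theorem in full by working directly with $\mathcal{F}$.

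\subsection{The bounded slope condition}
The assumption on the boundary values is the following classical one.

\begin{definition}
A function $\varphi$ satisfies the {\it bounded slope condition of rank $K\ge 0$} on $\partial\Omega$ if to each $y\in\partial\Omega$ one can associate two vectors $\zeta^\pm_y\in\mathbb{R}^N$ of norm at most $K$, in such a way that
\begin{equation}
\label{bsc}
\langle \zeta_y^-,x-y\rangle\le \varphi(x)-\varphi(y)\le \langle \zeta_y^+,x-y\rangle,\qquad \mbox{ for all } x\in\partial\Omega.
\end{equation}
\end{definition}

For $f\equiv 0$ and $F$ strictly convex, this gives a Lipschitz bound in two moves, see \cite{Mi} or \cite[Chapter 1]{Gi}. Comparison with affine functions controls $u(x)-u(y)$ when $y\in\partial\Omega$. Comparison of $u$ with its translates then extends the control to all pairs of points. When $f\not\equiv 0$, each comparison produces an error term, which Stampacchia \cite{St} absorbed by means of the uniform convexity of $F$. The difficulty in \cite{BB} is that this property is available only for large gradients, while a large increment $u(x)-u(y)$ does not force $\nabla u$ to be large at $x$ or at $y$.

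\subsection{Main result}
We write $B_R$ for the open ball in $\mathbb{R}^N$ with center $0$ and radius $R$. The next definition comes from \cite{BB}.

\begin{definition}
Fix $R>0$ and a continuous $\Phi:(0,+\infty)\to(0,+\infty)$ with
\begin{equation}
\label{Phi}
\lim_{t\to+\infty} t\,\Phi(t)=+\infty.
\end{equation}
A function $F:\mathbb{R}^N\to\mathbb{R}$ is called {\it $\Phi$-uniformly convex outside $B_R$} if
\begin{equation}
\label{uc}
\theta F(z)+(1-\theta)F(z')-F(\theta z+(1-\theta)z')\ge \frac{\theta(1-\theta)}{2}\,\Phi(|z|+|z'|)\,|z-z'|^2
\end{equation}
whenever $0\le\theta\le 1$ and the segment $[z,z']$ is disjoint from $B_R$.
\end{definition}

Here is the theorem of \cite{BB}, with an explicit constant.

\begin{main}
Let $\Omega\subset\mathbb{R}^N$ be open, bounded and convex, and let $f\in L^\infty(\Omega)$. Suppose that $\varphi:\mathbb{R}^N\to\mathbb{R}$ is Lipschitz and satisfies the bounded slope condition of rank $K\ge 0$ on $\partial\Omega$, and that $F:\mathbb{R}^N\to\mathbb{R}$ is convex and $\Phi$-uniformly convex outside $B_R$. Choose $L$ so that
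\begin{equation}
\label{L}
L\ge \max\{K,\,2R\}\qquad \mbox{ and }\qquad L\,\min_{[L,10L]}\Phi>32\,\|f\|_{L^\infty(\Omega)}\,\mathrm{diam}(\Omega).
\end{equation}
Then \eqref{P} has a solution. Every solution $u$ is Lipschitz continuous, with
\begin{equation}
\label{estimate}
\|\nabla u\|_{L^\infty(\Omega)}\le 4L\qquad \mbox{ and }\qquad \|u\|_{L^\infty(\Omega)}\le \min_{\partial\Omega}|\varphi|+4L\,\mathrm{diam}(\Omega).
\end{equation}
\end{main}

\begin{oss}
We have $L\min_{[L,10L]}\Phi\ge \frac{1}{10}\inf_{t\ge L}t\,\Phi(t)$, so by \eqref{Phi} every large $L$ satisfies \eqref{L}. Thus $L$ can be chosen in terms of $\Phi$, $K$, $R$, $\|f\|_{L^\infty(\Omega)}$ and $\mathrm{diam}(\Omega)$ only. The statement in \cite{BB} omits the dependence of $\|u\|_{L^\infty(\Omega)}$ on the size of $\varphi$. It has to be read with a normalization, such as $\varphi=0$ at one boundary point, since adding a constant to $\varphi$ adds the same constant to $u$.
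\end{oss}

\subsection{Steps of the proof}
We minimize $\mathcal{F}$ among $5L$-Lipschitz functions and show that a minimizer $u$ satisfies
\begin{equation}
\label{modulus}
|u(x)-u(y)|\le \omega(|x-y|),\qquad \mbox{ where }\ \omega(h)=4L\,h-\frac{\kappa}{2}\,h^2,\quad \kappa=\frac{L}{\mathrm{diam}(\Omega)}.
\end{equation}
The constraint is then inactive, and $u$ solves \eqref{P} by convexity.

For $y\in\partial\Omega$, inequality \eqref{modulus} follows from a barrier. For interior points, we fix a unit vector $e$ and consider
\[
\eta(x,h)=\big(u(x+he)-u(x)-\omega(h)\big)_+,\qquad p=\nabla u(x+he),\qquad q=\nabla u(x).
\]
The usual comparison with translates controls $|p-q|^2$ in terms of $\eta$, in an integral sense, but only where $p$ or $q$ is large. Instead of letting $h$ tend to $0$, we integrate over all $h$. Since $q$ does not depend on $h$, an integration by parts gives
\[
\kappa\iint \eta\,dx\,dh=\iint_{\{\eta>0\}}\big(\omega'(h)-\langle q,e\rangle\big)\,\big(\langle p,e\rangle-\omega'(h)\big)\,dx\,dh.
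\]
The last integrand is at most $|p-q|^2/4$, and {\it it can be positive only where $p$ or $q$ is large}. So the degenerate region can be discarded, and we are left with an inequality between two multiples of $\iint\eta$, which forces $\eta\equiv 0$.

\subsection{Comparison with previous results}
In \cite{BB}, the integrand is first modified at infinity, and then $\Omega$, $\varphi$, $F$ and $f$ are all approximated by smooth data. Stampacchia's existence theorem and the De Giorgi--Nash--Moser and Schauder theories provide smooth minimizers. Their derivatives are bounded by a level set argument based on the Sobolev inequality. A passage to the limit and a theorem excluding the Lavrentiev phenomenon complete the proof. None of these steps is needed here.

Regularization and level set estimates are also the method of the recent paper \cite{GT2}, which treats the one-sided bounded slope condition. Global Lipschitz bounds for degenerate integrands, under different sets of assumptions, can be found in \cite{FT,GT1}.

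Several of our ingredients are borrowed. Minimizing under a Lipschitz constraint which turns out to be inactive is the classical Hilbert--Haar scheme, see \cite{Gi,HS,Mi,St}. From \cite{BB} we take the shape of the barrier (Proposition 4.2 there), the pair of competitors built from translates (Section 4.3) and the idea for passing from one solution to all of them (Lemma 2.9). Our Lemma \ref{lm:annulus} is a variant of their Lemma A.3. What we need of all this is proved below.

Estimating a gradient by doubling the variables and using a strictly concave modulus is an idea of Kruzhkov \cite{Kr} and of Ishii and Lions \cite{IL}; see also Andrews and Clutterbuck \cite{AC} for quasilinear equations on convex domains. These authors use the equation pointwise, or in the viscosity sense, through the maximum principle. Such an argument is not directly available when $F$ is not differentiable and $f$ is only measurable. Our contribution is to replace it with the integration in $h$ described above, a device which we have not found in the literature.

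\subsection{Plan of the paper}
Section \ref{sec:2} fixes the notation and isolates the one consequence of \eqref{uc} that we use. The estimate \eqref{modulus} is proved in Section \ref{sec:3}, and the Main Theorem is deduced from it in Section \ref{sec:4}.

\section{Preliminaries}
\label{sec:2}

\subsection{Notation and standard facts}
From now on the hypotheses of the Main Theorem are in force. We set
\[
d=\mathrm{diam}(\Omega),\qquad \Lambda=\|f\|_{L^\infty(\Omega)},\qquad \kappa=\frac{L}{d},\qquad \mu=\frac{1}{64}\min_{[L,10L]}\Phi,
\]
so that the second condition in \eqref{L} reads
\begin{equation}
\label{gap}
2\,\mu\,\kappa>\Lambda.
\end{equation}
Being convex, $F$ is locally Lipschitz and lies above an affine function. In particular, $\mathcal{F}$ is well defined on $W^{1,1}(\Omega)$, with values in $(-\infty,+\infty]$.

We use three standard facts about Lipschitz functions. The gradient of such a function exists almost everywhere, and vanishes almost everywhere on its zero set. On a convex open set, a function $v\in W^{1,1}$ is $M$-Lipschitz if and only if $|\nabla v|\le M$ almost everywhere. Finally, a Lipschitz function on a bounded open set which vanishes on the boundary belongs to $W^{1,1}_0$, and its extension by zero is Lipschitz.

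\subsection{Uniform convexity on an annulus}
For $p,q\in\mathbb{R}^N$ we define
\[
\mathcal{D}(p,q)=F(p)+F(q)-2\,F\left(\frac{p+q}{2}\right)\ge 0.
\]

\begin{lm}
\label{lm:annulus}
We have
\begin{equation}
\label{annulus}
\mathcal{D}(p,q)\ge \mu\,|p-q|^2,\qquad \mbox{ whenever }\ L\le \max\{|p|,|q|\}\le 5L.
\end{equation}
\end{lm}

\begin{proof}
We may suppose that $|q|\le |p|$. Let $m=(p+q)/2$ and $r=(p+m)/2$. Since $3m=q+2r$, convexity gives
\[
\mathcal{D}(p,q)-\mathcal{D}(p,m)=F(q)+2F(r)-3F(m)\ge 0.
\]
The same argument with $m$ in place of $q$ gives $\mathcal{D}(p,m)\ge\mathcal{D}(p,r)$. Now $|p-r|=|p-q|/4\le |p|/2$, so every point of $[p,r]$ has norm at least $|p|/2\ge R$. Moreover, $L\le |p|+|r|\le 10L$. By \eqref{uc} with $\theta=1/2$,
\[
\mathcal{D}(p,q)\ge \mathcal{D}(p,r)\ge \frac14\,\Phi(|p|+|r|)\,\frac{|p-q|^2}{16}\ge \mu\,|p-q|^2.\qedhere
\]
\end{proof}

\section{An intermediate result: the constrained problem}
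\label{sec:3}

Let $X$ be the set of $5L$-Lipschitz functions on $\overline\Omega$ which equal $\varphi$ on $\partial\Omega$.

\begin{teo}
\label{teo:constrained}
The functional $\mathcal{F}$ has a minimizer $u$ in $X$, and $u$ is $4L$-Lipschitz.
\end{teo}

The proof occupies the three steps below.

\subsection{Step 0: existence}
By \eqref{bsc}, the $K$-Lipschitz function
\[
x\mapsto \inf_{y\in\partial\Omega}\big[\varphi(y)+\langle\zeta_y^+,x-y\rangle\big]
\]
belongs to $X$, so $X\neq\emptyset$. By the Ascoli--Arzel\`a Theorem, a minimizing sequence has a subsequence which converges to some $u\in X$, uniformly and weakly in $W^{1,2}(\Omega)$. On the convex set $X$, the functional $\mathcal{F}$ is convex and continuous for the $W^{1,2}$ norm, hence weakly lower semicontinuous. Thus $u$ is a minimizer.

We fix this $u$. As in \eqref{modulus}, we let $\omega(h)=4L\,h-\kappa\,h^2/2$, so that
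\[
\omega(0)=0,\qquad \omega''=-\kappa,\qquad 3L\le\omega'\le 4L\ \mbox{ on }[0,d].
\]

\subsection{Step 1: the estimate at the boundary}

\begin{prop}
\label{prop:boundary}
If $x\in\overline\Omega$ and $y\in\partial\Omega$, then $|u(x)-u(y)|\le\omega(|x-y|)$.
\end{prop}

\begin{proof}
It is enough to bound $u(x)-u(y)$ from above, because the assumptions are unchanged when $u$, $\varphi$, $f$, $F(z)$ are replaced by $-u$, $-\varphi$, $-f$, $F(-z)$.

Fix $y\in\partial\Omega$ and let $e$ be the inner unit normal to a supporting hyperplane of $\Omega$ at $y$. We write $x=y+x'+s\,e$ with $x'\in e^\perp$ and $s\in\mathbb{R}$, so that $0<s<d$ in $\Omega$. The function $\psi(s)=\omega(s)-L\,s$ satisfies $\psi\ge 0$ and $2L\le\psi'\le 3L$ on $[0,d]$. Define on $\overline\Omega$
\[
\ell(x)=\varphi(y)+\langle\zeta_y^+,x-y\rangle+\psi(s).
\]
Since $|\zeta^+_y|\le L$ and $\psi(s)\le\psi(|x-y|)$, we have $\ell(x)\le u(y)+\omega(|x-y|)$. Hence it suffices to show that $\eta:=(u-\ell)_+$ vanishes.

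The gradient of $\ell$ is $p(s)=\zeta_y^++\psi'(s)\,e$, and $L\le |p(s)|\le 4L$ on $[0,d]$. By \eqref{bsc}, $\ell\ge\varphi$ on $\partial\Omega$. Therefore $u-\eta=\min\{u,\ell\}\in X$, and $\eta$ extends by zero to a Lipschitz function on $\mathbb{R}^N$. The function
\[
m(s)=\int_{e^\perp}\eta(y+x'+s\,e)\,dx'
\]
is Lipschitz and nonnegative, with $m(0)=m(d)=0$. From $\mathcal{F}(u)\le\mathcal{F}(u-\eta)$ we get
\begin{equation}
\label{b1}
\int_0^d\int_{e^\perp}\Big[F\big(p(s)+\nabla\eta\big)-F\big(p(s)\big)\Big]\,dx'\,ds\le \Lambda\int_0^d m\,ds.
\end{equation}
For each $s\in[0,d]$, pick a subgradient $\sigma(s)\in\partial F(p(s))$ and set $g(s)=\langle\sigma(s),e\rangle$. As $\eta$ has compact support, $\int_{e^\perp}\nabla\eta\,dx'=m'(s)\,e$ for almost every $s$. For these $s$, the inner integral in \eqref{b1} is at least
\begin{equation}
\label{b2}
\int_{e^\perp}\langle\sigma(s),\nabla\eta\rangle\,dx'=g(s)\,m'(s).
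\end{equation}
Let $0\le s<t\le d$. We bound $F$ from below at the midpoint of $[p(s),p(t)]$, once by means of $\sigma(s)$ and once by means of $\sigma(t)$. Adding the two inequalities and using \eqref{annulus}, we find
\[
\langle\sigma(s)-\sigma(t),\,p(s)-p(t)\rangle\ge 2\,\mathcal{D}\big(p(s),p(t)\big)\ge 2\mu\,|p(s)-p(t)|^2.
\]
Since $p(s)-p(t)=\kappa\,(t-s)\,e$, this says that $G(s):=g(s)+2\mu\kappa\,s$ is nonincreasing. In particular $g$ is bounded and measurable, and an integration by parts gives
\begin{equation}
\label{b3}
\int_0^d g\,m'\,ds=2\mu\kappa\int_0^d m\,ds-\int_0^d m\,dG\ge 2\mu\kappa\int_0^d m\,ds.
\end{equation}
By \eqref{b1}, \eqref{b2} and \eqref{b3}, we have $(2\mu\kappa-\Lambda)\int_0^d m\,ds\le 0$. Then \eqref{gap} yields $m\equiv 0$, that is, $\eta\equiv 0$.
\end{proof}

\subsection{Step 2: the estimate in the interior}

\begin{prop}
\label{prop:interior}
If $x,y\in\Omega$, then $u(y)-u(x)\le\omega(|y-x|)$.
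\end{prop}

\begin{proof}
Fix a unit vector $e$ and consider the open set
\[
A=\{(x,h)\, :\, h>0,\ x\in\Omega,\ x+he\in\Omega\}\subset\Omega\times(0,d).
\]
We have to prove that the function
\[
\eta(x,h)=\big(u(x+he)-u(x)-\omega(h)\big)_+,\qquad (x,h)\in\overline A,
\]
vanishes identically. At a point of $\partial A$, either $h=0$ or one of the points $x$, $x+he$ lies on $\partial\Omega$. So $\eta=0$ on $\partial A$ by Proposition \ref{prop:boundary}, and $\eta$ extends by zero to a Lipschitz function on $\mathbb{R}^{N+1}$. Let $E=\{\eta>0\}$ and $E_h=\{x:(x,h)\in E\}$. With the abbreviations $p=\nabla u(x+he)$ and $q=\nabla u(x)$, we have
\begin{equation}
\label{derivatives}
\nabla_x\eta=p-q\qquad\mbox{ and }\qquad \partial_h\eta=\langle p,e\rangle-\omega'(h),\qquad \mbox{ a.e. in }E,
\end{equation}
and both derivatives vanish almost everywhere outside $E$.

We first use minimality. For fixed $h\in(0,d)$, the functions
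\[
v(x)=u(x)+\frac12\,\eta(x,h)\qquad\mbox{ and }\qquad w(x)=u(x)-\frac12\,\eta(x-he,h)
\]
differ from $u$ only on $E_h\subset\Omega$ and on $E_h+he\subset\Omega$, respectively. Moreover,
\[
\nabla v(x)=\nabla w(x+he)=\frac{p+q}{2},\qquad\mbox{ for a.e. }x\in E_h.
\]
Since $|p|,|q|\le 5L$, it follows that $v,w\in X$. Hence
\[
0\le \mathcal{F}(v)+\mathcal{F}(w)-2\,\mathcal{F}(u)=\int_{E_h}\left[-\mathcal{D}(p,q)+\frac{f(x)-f(x+he)}{2}\,\eta\right]dx.
\]
Integrating in $h$, we obtain
\begin{equation}
\label{i1}
\iint_E\mathcal{D}(p,q)\,dx\,dh\le\Lambda\iint_E\eta\,dx\,dh.
\end{equation}

Next, fix a point $x\in\Omega$ where $u$ is differentiable. The function $h\mapsto\omega'(h)-\langle q,e\rangle$ has derivative $-\kappa$, and $\eta(x,0)=\eta(x,d)=0$. Thus
\[
\kappa\int_0^d\eta\,dh=\int_0^d\big(\omega'(h)-\langle q,e\rangle\big)\,\partial_h\eta\,dh.
\]
Integrating in $x$ and using \eqref{derivatives}, we obtain
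\begin{equation}
\label{i2}
\kappa\iint_E\eta\,dx\,dh=\iint_E\big(\omega'(h)-\langle q,e\rangle\big)\,\big(\langle p,e\rangle-\omega'(h)\big)\,dx\,dh.
\end{equation}

Finally, we claim that almost everywhere in $E$
\begin{equation}
\label{i3}
4\mu\,\big(\omega'(h)-\langle q,e\rangle\big)\,\big(\langle p,e\rangle-\omega'(h)\big)\le\mathcal{D}(p,q).
\end{equation}
As $\mathcal{D}\ge 0$, we may suppose that the left-hand side is positive. Then $\omega'(h)$ lies between $\langle q,e\rangle$ and $\langle p,e\rangle$, so that
\[
3L\le\omega'(h)\le\max\{|p|,|q|\}\le 5L,
\]
and \eqref{annulus} applies. By the inequality $4ab\le(a+b)^2$, the left-hand side of \eqref{i3} is at most $\mu\,\langle p-q,e\rangle^2\le\mu\,|p-q|^2\le\mathcal{D}(p,q)$, as claimed.

Together, \eqref{i2}, \eqref{i3} and \eqref{i1} give
\[
4\mu\kappa\iint_E\eta\,dx\,dh\le\Lambda\iint_E\eta\,dx\,dh.
\]
By \eqref{gap}, we conclude that $\eta\equiv 0$.
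\end{proof}

Since $\omega(h)\le 4L\,h$, Theorem \ref{teo:constrained} is proved.

\section{Proof of the Main Theorem}
\label{sec:4}

Let $u$ be the function given by Theorem \ref{teo:constrained}. It belongs to $\varphi+W^{1,1}_0(\Omega)$.

\subsection{Step 1: removal of the constraint}
By convexity, the one-sided directional derivatives of $F$ exist and satisfy
\begin{equation}
\label{directional}
F'(z;\xi):=\lim_{t\to 0^+}\frac{F(z+t\,\xi)-F(z)}{t}\le F(z+\xi)-F(z).
\end{equation}
If $M$ is the Lipschitz constant of $F$ on $B_{5L}$, then $\xi\mapsto F'(z;\xi)$ is $M$-Lipschitz for every $|z|\le 4L$. Therefore
\[
J(\eta)=\int_\Omega\Big[F'(\nabla u;\nabla\eta)+f\,\eta\Big]\,dx
\]
is finite and continuous on $W^{1,1}_0(\Omega)$. Let $\eta\in C^\infty_0(\Omega)$. Since $u$ is $4L$-Lipschitz, $u+t\,\eta\in X$ for small $t>0$, and by dominated convergence
\[
J(\eta)=\lim_{t\to0^+}\frac{\mathcal{F}(u+t\,\eta)-\mathcal{F}(u)}{t}\ge 0.
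\]
By density, $J\ge 0$ on $W^{1,1}_0(\Omega)$. Then \eqref{directional} gives $\mathcal{F}(u+\eta)-\mathcal{F}(u)\ge J(\eta)\ge 0$ for every $\eta\in W^{1,1}_0(\Omega)$. Thus $u$ solves \eqref{P}.

\subsection{Step 2: conclusion}
Let $v$ be any solution of \eqref{P}. Then
\[
\int_\Omega\mathcal{D}(\nabla u,\nabla v)\,dx=\mathcal{F}(u)+\mathcal{F}(v)-2\,\mathcal{F}\left(\frac{u+v}{2}\right)\le 0.
\]
So for almost every $x$ we have $\mathcal{D}(\nabla u(x),\nabla v(x))=0$, which means that $F$ is affine on the segment $[\nabla u(x),\nabla v(x)]$. Suppose that $|\nabla v(x)|>4L$ at such a point. As $|\nabla u(x)|\le 4L$, the segment contains a vector $p$ with $4L<|p|\le 5L$. Then $p\ne\nabla u(x)$ and $\mathcal{D}(p,\nabla u(x))=0$, which contradicts \eqref{annulus}.

Hence $|\nabla v|\le 4L$ almost everywhere, and $v$ is $4L$-Lipschitz. Since $v=\varphi$ on $\partial\Omega$, we also get $|v|\le|\varphi(y)|+4L\,d$ for every $y\in\partial\Omega$. This proves \eqref{estimate} and the Main Theorem.\qed

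\begin{oss}
Assumption \eqref{uc} entered the proof only through \eqref{annulus}. The conclusions of the Main Theorem therefore hold for every convex $F:\mathbb{R}^N\to\mathbb{R}$ which satisfies \eqref{annulus} for a single pair of positive numbers $L,\mu$ with $L\ge K$ and $2\mu L>\Lambda d$. Apart from convexity, nothing is required of $F$ outside $\overline{B_{5L}}$, not even superlinear growth.
\end{oss}

\end{document}
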